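\documentclass[twocolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Ultimate sensitivity of the Kerr QND measurement scheme\\ with modulated intracavity squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Ref.\,\cite{Salykina}, intracavity squeezing was proposed as a way to remove the self-phase modulation (SPM) of the probe from the Kerr quantum non-demolition measurement of photon number. Single-photon sensitivity was predicted there from linearized equations.

Here we treat this scheme without linearization. We find that, at the required probe power, a small fraction of one signal photon destroys the proposed mean-field operating point. We prove that modulating the same drives in time cancels the SPM to all orders, at a vanishing cost in the probe exposure (the time integral of the probe photon number). Inefficient homodyne detection then approaches the quantum limit set by the intrinsic loss, with no external squeezers. We prove also that, with an ideal receiver, a finite exposure suffices to count photons with an arbitrarily small error probability. For weak nonlinearity, the sharp threshold is $2\pi^2\kappa''/(3\gamma_X^2)$, where $\kappa''$ is the intrinsic half-bandwidth of the probe mode and $\gamma_X$ is the cross-Kerr coefficient.
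\end{abstract}

\maketitle

\section{Introduction}

An ideal quantum non-demolition (QND) measurement of optical energy reports the photon number and leaves the field in the corresponding Fock state \cite{BVT}. A standard route to it is the cross-phase modulation (XPM) in a Kerr medium, which writes the photon number of a signal mode onto the phase of a probe mode \cite{Milburn,Imoto,Grangier}. Since the nonlinearity is weak, the probe has to be bright. Its phase is then disturbed by its own intensity noise through the self-phase modulation (SPM).

For high-quality microresonators, this problem was studied in Refs.\,\cite{Balybin22,Balybin23}. The resulting error of the photon number cannot be reduced by raising the probe power, and is at best
\begin{equation}\label{old1}
  (\Delta N)^2=\frac{\Gamma_S}{\Gamma_X^2}\,\epsilon e^{-r-R}\,.
\end{equation}
Here $\Gamma_{S,X}=\gamma_{S,X}\tau$ are the SPM and XPM phases per photon accumulated in the measurement time $\tau$, $\epsilon^2=(1-\eta)/\eta$, $\eta$ is the detection efficiency, and $r$, $R$ describe the input squeezer and the output amplifier. Salykina, Balybin, and Khalili \cite{Salykina} added a stationary parametric drive that cancels the SPM term in the linearized equations, and obtained
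\begin{equation}\label{old2}
  (\Delta N)^2=\frac{\epsilon e^{-r-R}+\kappa''\tau}{2\Gamma_X^2N_p}\,,
\end{equation}
where $N_p$ is the probe photon number and $\kappa''$ is the intrinsic half-bandwidth of the probe mode.

The second term of Eq.\,\eqref{old2},
\begin{equation}\label{limit}
  (\Delta N)_0^2=\frac{\kappa''\tau}{2\Gamma_X^2N_p}\,,
\end{equation}
coincides with the general quantum Cram\'er--Rao limit for the frequency shift of a lossy cavity \cite{Demkowicz,Gorecki25}. In cavities \emph{without} SPM, this limit is known to be attainable \cite{Gorecki25}. Recently, this was shown also for noisy detectors and long measurement times \cite{Gorecki26}. Two questions remain. Can the limit be reached with the full Kerr Hamiltonian? And what does it cost to determine the integer photon number without error, rather than with a given variance?

We answer both questions here. We show first that the linearization behind Eq.\,\eqref{old2} fails long before the single-photon level. We then construct time-dependent drives that cancel the SPM in the full nonlinear dynamics and approach the limit \eqref{limit}. Finally, we prove that for $\gamma_X/\kappa''\to0$, photon counting has a sharp threshold at
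\begin{equation}\label{threshold}
  N_p^*=\frac{2\pi^2}{3}\,\frac{\kappa''\tau}{\Gamma_X^2}\,.
\end{equation}
Above it, the error probability can be made arbitrarily small for any finite range of photon numbers. Below it, no meter can do this. In contrast, a meter with the Gaussian error \eqref{old2} or \eqref{limit} becomes ideal only as $N_p\to\infty$.

Our drives use several known ideas. Cancellation of the quadratic part of a displaced Kerr Hamiltonian appears in Ref.\,\cite{Lingenfelter}, and a fast cubic phase gate made from the Kerr effect and squeezing in Ref.\,\cite{Yanagimoto}. Universality of such controls is discussed in Refs.\,\cite{Lloyd,Yuan}, and amplification of the XPM by modulated squeezing in Ref.\,\cite{Tiwari}. In microwave cavities, the SPM can be compensated by an additional nonlinear element \cite{Zhang}. What we add is a cancellation that needs no such element and leaves the XPM, the loss noise, and the photon budget unchanged.

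Sec.\,\ref{sec:scheme} defines the model. In Sec.\,\ref{sec:eqs}, we examine the stationary scheme and construct the modulated drives. The measurement errors and the threshold \eqref{threshold} are derived in Sec.\,\ref{sec:errors}. Sec.\,\ref{sec:estimates} contains numerical estimates, and Sec.\,\ref{sec:conclusion} the conclusions.

\section{Optical scheme and main notations}\label{sec:scheme}

We keep the two-mode Hamiltonian of Ref.\,\cite{Salykina} and consider the intracavity photon number of the signal mode. This mode is taken to be lossless; we return to its losses in Sec.\,\ref{sec:estimates}. Its photon number is then conserved and enters the probe dynamics as a parameter. We denote by $n$ its deviation from a reference value.

In the rotating frame, with $\hbar=1$, the probe obeys
\begin{subequations}\label{model}
\begin{gather}
  \frac{d\hat\rho}{dt}=-i[\hat H,\hat\rho]+2\kappa\mathcal D[\hat b]\hat\rho\,,\\
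  \hat H=-\gamma_Xn\,\hat b^\dag\hat b-\frac{\gamma_S}{2}\hat b^{\dag2}\hat b^2+\hat H_d(t)\,,\\
  \hat H_d=\Delta_d\hat b^\dag\hat b
   +\Bigl(F\hat b^\dag+\frac{ik}{2}e^{-i\phi}\hat b^{\dag2}+{\rm h.c.}\Bigr).
\end{gather}
\end{subequations}
Here $\hat b=(\hat x+i\hat p)/\sqrt2$, $\mathcal D[\hat b]\hat\rho=\hat b\hat\rho\hat b^\dag-\{\hat b^\dag\hat b,\hat\rho\}/2$, and $\gamma_{S,X}>0$. The half-bandwidth $\kappa=\kappa'+\kappa''$ consists of the coupler part and the intrinsic part. The coherent drive $F$ and the parametric drive $ke^{-i\phi}$ may depend on time. So may the detuning $\Delta_d$, which is set by a common frequency modulation of the drives and the local oscillator. Thus $\hat H_d$ is an arbitrary Hamiltonian of degree at most two in $\hat x,\hat p$.

The resource that we count is the exposure
\begin{equation}
  \E=\max_n\int\mean{\hat b^\dag\hat b}\,dt\equiv N_p\tau\,.
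\end{equation}
The integral runs from the start of the drives to the end of the record, and includes the photons created by squeezing. For a pulsed probe, the peak photon number can be much larger than $N_p$.

In the homodyne protocols, the probe starts in the vacuum. The estimate $Y$ of $n$ is a weighted integral of the photocurrent:
\begin{equation}\label{current}
  Y=\int w(t)\,dI\,,\quad dI=2\sqrt{\eta\kappa'}\,\mean{\hat p}_c\,dt+dW\,,
\end{equation}
where $\mean{\cdot}_c$ is the conditional mean and $W$ is a Wiener process. Such a meter is calibrated for all real $|n|\le n_m$: we require $\mean Y=n$, up to a bias that can be made arbitrarily small. The error $(\Delta N)^2$ is the largest variance of $Y$ in this range.

The result of Refs.\,\cite{Demkowicz,Gorecki25} that we use is the following. For any $n$-independent controls, auxiliary systems, and measurements, the Fisher information on $n$ is at most $2\gamma_X^2\E/\kappa''$. This covers the SPM, which does not depend on $n$. If the bias tends to zero, then $d\mean Y/dn\to1$ at some point of the range, and the Cram\'er--Rao inequality gives $\Delta N\ge(\Delta N)_0$.

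\section{Equations of motion}\label{sec:eqs}

\subsection{Stationary squeezing}\label{sec:stationary}

In Ref.\,\cite{Salykina}, the drives are constant and hold the mean field at $b=\beta=\sqrt{N_p}$ for $n=0$. The parametric drive has $k_s\equiv k\sin\phi=2\gamma_S\beta^2$, and stability requires $|k_c|<\kappa$, where $k_c=k\cos\phi$. Put $b=\beta+(\xi+ip)/\sqrt2$. With no terms dropped, the classical equations are
\begin{subequations}\label{classical}
\begin{equation}
  \dot\xi=-(\kappa-k_c)\xi-\bigl[\gamma_S(|b|^2+\beta^2)+\gamma_Xn\bigr]p\,,
\end{equation}
\begin{multline}\label{classical_p}
  \dot p=-(\kappa+k_c)p+\sqrt2\gamma_S\beta\xi^2\\
  +\Bigl[\frac{\gamma_S}{2}(\xi^2+p^2)+\gamma_Xn\Bigr](\sqrt2\beta+\xi)\,.
\end{multline}
\end{subequations}

Suppose that for some $n>0$ there is a stationary solution with ${\rm Re}\,b\ge\beta/2$. The first equation gives $(\kappa+k_c)|p|\le\kappa^2|\xi|/(\gamma_S\beta^2)$. The second one then gives
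\begin{equation}
  \sqrt2\gamma_S\beta\xi^2-\frac{\kappa^2|\xi|}{\gamma_S\beta^2}+\frac{\gamma_Xn\beta}{\sqrt2}\le0\,.
\end{equation}
The discriminant must be non-negative, that is
\begin{equation}\label{range}
  n\le\frac{\kappa^4}{4\gamma_S^3\gamma_XN_p^3}\,.
\end{equation}
For the parameters of Ref.\,\cite{Salykina}, the right-hand side is about $2\times10^{-7}$ photons, see Sec.\,\ref{sec:estimates}.

Quantum noise leads to the same difficulty. The stationary solution of the linearized equations has $\mean{p^2}\ge\kappa''/[2(\kappa+k_c)]$ and the symmetrized covariance $\mean{\xi p}=-k_s\mean{p^2}/(2\kappa)$. Hence
\begin{equation}\label{xi2}
  \mean{\xi^2}\ge-\frac{k_s\mean{\xi p}}{\kappa-k_c}\ge\frac{\kappa''\gamma_S^2N_p^2}{\kappa^3}\,.
\end{equation}
The omitted term $3\gamma_S\beta\xi^2/\sqrt2$ of Eq.\,\eqref{classical_p} imitates $3\gamma_S\xi^2/(2\gamma_X)$ signal photons, a number that grows as $N_p^2$. Even for $\xi$ at the vacuum level, it is comparable with one photon. The higher-order SPM terms must therefore be kept.

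\subsection{Modulated squeezing}\label{sec:frame}

Let $\beta(t)$, $s(t)>0$, and $a(t)$ be real, continuous, piecewise smooth functions, and let $\hat\xi=\hat x-\sqrt2\beta$. We use the drive
\begin{multline}\label{drive}
  \hat H_d=\sqrt2(\dot\beta+\kappa\beta)\hat p+\frac{\dot s}{2s}\{\hat\xi,\hat p\}\\
  +\gamma_S\Bigl[\sqrt2\beta^3\hat\xi+\frac{\beta^2}{2}(3\hat\xi^2+\hat p^2)-\hat b^\dag\hat b\Bigr].
\end{multline}
Its first line displaces and squeezes the probe. Its second line removes all linear and quadratic terms from the expansion in $\hat\xi,\hat p$ of
\begin{equation}
  -\frac{\gamma_S}{2}\hat b^{\dag2}\hat b^2
  =-\frac{\gamma_S}{8}(\hat x^2+\hat p^2)^2+\gamma_S\hat b^\dag\hat b+{\rm const}\,.
\end{equation}

We pass to the moving frame $\hat\rho\to\hat U^\dag\hat\rho\hat U$, where
\begin{subequations}
\begin{gather}
  \hat U=e^{-i\sqrt2\beta\hat p}\,e^{-i\{\hat x,\hat p\}(\ln s)/2}\,e^{ia\hat x^3/3}\,,\\
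  \hat U^\dag\hat x\hat U=\sqrt2\beta+s\hat x\,,\quad
  \hat U^\dag\hat p\hat U=\hat\Pi/s\,,
\end{gather}
\end{subequations}
and $\hat\Pi=\hat p+a\hat x^2$. The term $\sqrt2\kappa\beta\hat p$ compensates the damping of the carrier. The dissipator becomes $\kappa\mathcal D[s\hat x+i\hat\Pi/s]$, and the Hamiltonian becomes exactly, up to a constant,
\begin{multline}\label{Hframe}
  \hat H'=-\sqrt2\gamma_Xn\beta s\,\hat x
  -\frac{\gamma_S\beta}{\sqrt2}\Bigl(s^3\hat x^3+\frac{\hat\Pi\hat x\hat\Pi}{s}\Bigr)\\
  +\frac{\dot a}{3}\hat x^3-\frac{\gamma_Xn}{2}\hat Q-\frac{\gamma_S}{8}\hat Q^2\,,
\end{multline}
with $\hat Q=s^2\hat x^2+\hat\Pi^2/s^2$.

We will remove the nonlinear terms by averaging. Consider a family of protocols on a fixed time interval, labelled by $h\to0$, with a fixed Gaussian initial state and with $\hat U=1$ initially. Suppose that the equation of motion in the moving frame has the form
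\begin{equation}\label{split}
  \frac{d\hat\rho}{dt}=\Bigl[\mathcal G(t)+\sum_\alpha c_\alpha(t)\mathcal A_\alpha\Bigr]\hat\rho\,.
\end{equation}
Here $\mathcal G$ is an $h$-independent Gaussian Lindblad generator with bounded coefficients. The finitely many fixed maps $\mathcal A_\alpha$ multiply $\hat\rho$ on the left and on the right by polynomials in the quadratures. Suppose further that
\begin{equation}\label{conditions}
  \int|c_\alpha|\,dt=O(1)\,,\quad \sup_t\Bigl|\int_0^tc_\alpha\,dt'\Bigr|=O(h)\,,
\end{equation}
and that $\gamma_S^{\pm1}$, $\beta$, $s^{\pm1}$, $a$, the drive coefficients, and their total variations are bounded by a power of $1/h$.

Then the following \emph{averaging rule} holds, uniformly for $|n|\le n_m$. Omitting the sum in Eq.\,\eqref{split} changes the state by $O(h)$ in the trace norm, and changes the mean and variance of $Y$ by $O(h)$. It changes the probe photon number by $O(h)$ times the largest coefficient of the polynomial $\hat U^\dag\hat b^\dag\hat b\hat U$. The proof, which involves no truncation of the Fock space, is given in Appendix \ref{app:average}.

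\subsection{Cancellation of the cubic terms}\label{sec:cubic}

Consider first the regime of Ref.\,\cite{Salykina}, namely weak nonlinearity and a bright probe with $\Gamma_X^2N_p$ fixed. We set $a=0$ and, for $0<t<\tau$,
\begin{equation}\label{modulation}
  \beta=\beta_0f(t)\,,\quad s=e^{r-\kappa t}g(t)\,,\quad \overline{f^2}=\overline{g^2}=1\,.
\end{equation}
The functions $f,g$ have a fixed shape and the period $h\tau$, and the bar denotes the period average. The limit is $\gamma_{S,X}\propto h$, $\beta_0\propto1/h$. The last two terms of Eq.\,\eqref{Hframe} are then $O(h)$, but the cubic terms remain as large as the signal.

However, the signal is proportional to $\beta s$, while the cubic terms are proportional to $\beta s^3$ and $\beta/s$. The averaging rule removes them if
\begin{equation}\label{echo}
  \overline{fg^3}=\overline{f/g}=0\,.
\end{equation}
Fix a modulation depth $\lambda>1$ and divide the period into three steps:
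\begin{equation}\label{steps}
\begin{array}{c|ccc}
  g^2/g_0^2&\lambda^{-1}&1&\lambda\\
  f/g&-1&+1&-1\\
  \text{relative duration}&\lambda&\lambda+\lambda^{-1}&\lambda^{-1}
\end{array}
\end{equation}
where $g_0$ is fixed by the normalization. Both conditions \eqref{echo} hold, and
\begin{equation}\label{fg}
  \overline{fg}=\frac{\lambda+\lambda^{-1}-2}{\lambda+\lambda^{-1}+2}
  =\Bigl(\frac{\lambda-1}{\lambda+1}\Bigr)^2 .
\end{equation}
To make the functions continuous, we change $g$ only during short gaps where $f=0$, and use trapezoidal pulses of $f$ with the same ratios of areas. This keeps Eqs.\,\eqref{echo} exact and changes $\overline{fg}$ arbitrarily little.

No other solution of Eqs.\,\eqref{echo} with $z\equiv g^2/g_0^2\in[\lambda^{-1},\lambda]$ does better. Indeed, these equations allow us to write
\begin{equation}
  \overline{fg}=\overline{fg\Bigl[1-\frac{2(z+z^{-1})}{\lambda+\lambda^{-1}+2}\Bigr]}\,.
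\end{equation}
The modulus of the bracket does not exceed the value \eqref{fg}, and $\overline{|f|g}\le1$.

\subsection{Complete cancellation}\label{sec:complete}

Now let $\gamma_{S,X}$ be fixed and arbitrary. Take any protocol designed for a cavity without SPM, with a piecewise constant drive $\hat H_0(t)$, and use its duration as the unit of time. We will reproduce it in the presence of SPM.

Define rotated quadratures by $\hat x_j+i\hat p_j=\sqrt2\,\hat be^{-i\pi j/3}$. They satisfy
\begin{equation}\label{six}
  \sum_{j=0}^5(\hat p_j+\hat x_j^2)^2=9\hat b^{\dag2}\hat b^2+24\hat b^\dag\hat b+\frac{15}{2}\,.
\end{equation}
To see this, note that the cubic terms cancel between $j$ and $j+3$. In the remaining sums only number-conserving terms survive, giving $\sum_j\hat p_j^2=6\hat b^\dag\hat b+3$ and $\sum_j\hat x_j^4=9\hat b^{\dag2}\hat b^2+18\hat b^\dag\hat b+9/2$. Each square in Eq.\,\eqref{six} is an ordinary quadratic drive seen from a frame with $a=1$. That frame can be reached using the SPM itself, as in the gate of Ref.\,\cite{Yanagimoto}.

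In every interval of length $h$ we apply six short pulses. Between the pulses, $\hat U=1$ and $\hat H_d=\hat H_0-(4\gamma_S/3)\hat b^\dag\hat b$. During pulse $j$ we use the frame and the drive of Sec.\,\ref{sec:frame} with $\hat x,\hat p\to\hat x_j,\hat p_j$, and add the term $\mu(t)s^2\hat p_j^2$ to the drive. We choose
\begin{equation}
  \dot a=3\gamma_S\beta s^3/\sqrt2\,,
\end{equation}
so that the two explicit $\hat x^3$ terms in Eq.\,\eqref{Hframe} cancel. Put $S=h^{-2}$. A pulse has five steps, each of duration $S^{-5}$, with $\beta=\mu=0$ unless stated otherwise:
\begin{enumerate}
  \item $s$ rises linearly from $1$ to $S$.
  \item A triangular pulse of $\beta$ with area $\sqrt2/(3\gamma_SS^3)$ raises $a$ from $0$ to $1$. Its height is $O(S^2)$.
  \item A constant $\mu$ acts, with $\int\mu\,dt=\gamma_Sh/18$. It adds $\mu(\hat p_j+\hat x_j^2)^2$ to $\hat H'$.
  \item The opposite pulse of $\beta$ returns $a$ to $0$.
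  \item $s$ returns to $1$.
\end{enumerate}

Apart from the $\mu$ term, all coefficients of the moving-frame equation are $O(S^4)$ during the pulses. This includes the losses and the detection. The total duration of the pulses is $30S^{-5}/h$, so the absolute values of these coefficients integrate to $O(1/Sh)=O(h)$. The same estimate applies to the coefficients of $\hat U^\dag\hat b^\dag\hat b\hat U$.

The other deviations from the SPM-free equation are the Hamiltonian $-(\gamma_S/2)\hat b^{\dag2}\hat b^2-(4\gamma_S/3)\hat b^\dag\hat b$ between the pulses and the six $\mu$ terms. By Eq.\,\eqref{six}, their integrals over each interval cancel, up to a constant and $O(S^{-5})$. Conditions \eqref{conditions} therefore hold, with $\mathcal G$ the SPM-free generator.

It follows that \emph{for any $\gamma_S$, the final state, the mean and variance of $Y$, and the exposure of the SPM-free protocol are all reproduced with errors $O(h)$.}

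\section{Measurement errors}\label{sec:errors}

\subsection{Homodyne readout with bounded squeezing}\label{sec:bounded}

We complete the protocol of Sec.\,\ref{sec:cubic}. Before $t=0$, a short ramp with $\beta=0$ brings $s$ from $1$ to its initial value, leaving the moving-frame state in the vacuum. Here and below, the durations of such ramps are sent to zero after $h$. During the interaction, the averaged equations for the mean and the variance $V$ of $\hat p$ are
\begin{subequations}
\begin{gather}
  \frac{d\mean{\hat p}}{dt}=-\kappa\mean{\hat p}+\sqrt2\gamma_Xn\beta_0\overline{fg}\,e^{r-\kappa t}\,,\\
  \frac{dV}{dt}=-2\kappa V+\kappa e^{2r-2\kappa t}\,.
\end{gather}
\end{subequations}
At $t=\tau$, with $\beta=0$, we ramp $s$ to $e^{r-\kappa\tau-R}$ and keep it there. The laboratory phase quadrature then has the mean $\sqrt2\Gamma_Xn\beta_0\overline{fg}\,e^R$ and the variance $e^{2R}(\kappa\tau+e^{-2r}/2)$.

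We record the ring-down for a time $t_r$ with $w\propto e^{-\kappa t}$. This is a homodyne measurement with the overall efficiency $\eta_r$, and it adds the variance $\epsilon_r^2/2$, where
\begin{equation}\label{readout}
  \epsilon_r^2=\frac{1-\eta_r}{\eta_r}\,,\quad
  \eta_r=\eta\,\frac{\kappa'}{\kappa}\bigl(1-e^{-2\kappa t_r}\bigr).
\end{equation}
The averaging rule gives $N_p=\beta_0^2[1+O(h)]$. Therefore, the error of the nonlinear scheme converges to
\begin{equation}\label{result1}
  (\Delta N)^2=\Bigl(\frac{\lambda+1}{\lambda-1}\Bigr)^4\,
  \frac{\kappa\tau+(e^{-2r}+\epsilon_r^2e^{-2R})/2}{2\Gamma_X^2N_p}\,.
\end{equation}
Unlike in Eq.\,\eqref{old2}, $r$ and $R$ are produced inside the resonator, so the input losses do not restrict them. For any $\eta>0$ and any $\kappa''\tau$, the limit \eqref{limit} is approached by taking $\kappa'\ll\kappa''$ and large $\lambda$, $r$, $R$.

\subsection{Homodyne readout for a given resonator}\label{sec:given}

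Equation \eqref{result1} is a weak-nonlinearity limit. To cover a given resonator at arbitrarily high exposure, we use Sec.\,\ref{sec:complete}, which lets us design the protocol as if $\gamma_S=0$.

Choose positive constants $\E_0,v,u$ and a short time $T$. Using fast pulses, prepare a displaced squeezed state with $\mean{\hat b}^2=\E_0/T$ and the variances $v/T$ of $\hat x$ and $T/(4v)$ of $\hat p$. Free evolution during the time $T$ damps this state and rotates it by the angle $\gamma_XnT$. To leading order as $T\to0$, the quadrature $\hat p$ acquires the mean $\gamma_Xn\sqrt{2\E_0T}$ and the variance $\nu T$, where
\begin{equation}
  \nu=\kappa+\frac{1}{4v}+v\gamma_X^2n^2\,.
\end{equation}
This stage uses the exposure $\E_0+v/2$.

Next, amplify $\hat p$ with $e^{2R}=u/(Tt_r)$ and record for the time $t_r$, with $t_r\to0$ taken before $T\to0$. By Eq.\,\eqref{readout}, this adds $T/(4\eta\kappa'u)$ to the variance referred to the input of the amplification. It uses the exposure $u\mean{\hat p^2}/(2T)$. In this limit the bias vanishes, and
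\begin{subequations}
\begin{gather}
  (\Delta N)^2=\frac{\nu+1/(4\eta\kappa'u)}{2\gamma_X^2\E_0}\,,\\
  \E=\E_0(1+u\gamma_X^2n_m^2)+\frac{v+u\nu}{2}\,,
\end{gather}
\end{subequations}
with $\nu$ taken at $n=n_m$.

Define $\delta$ by
\begin{equation}\label{delta}
  4\eta\delta^3=\max\Bigl\{\Bigl(\frac{\gamma_Xn_m}{\kappa''}\Bigr)^2,\ \frac{1}{\kappa''\E}\Bigr\}
\end{equation}
and assume $\delta\le0.1$. Take $\kappa'=\delta\kappa''$, $v=1/(4\delta\kappa'')$, and $u=1/(4\eta\delta^2\kappa''^2)$. Then
\begin{gather*}
  \nu\le(1+\delta)^2\kappa''\,,\quad 1/(4\eta\kappa'u)=\delta\kappa''\,,\\
  u\gamma_X^2n_m^2\le\delta\,,\quad (v+u\nu)/2\le\delta\E\,.
\end{gather*}
Thus $\E_0\ge\E(1-\delta)/(1+\delta)$. Since $(1+3\delta+\delta^2)(1+\delta)/(1-\delta)<1+7\delta$ for $0<\delta\le0.1$, the error attainable with the full Hamiltonian \eqref{model} satisfies
\begin{equation}\label{result2}
  1\le\frac{(\Delta N)^2}{(\Delta N)_0^2}<1+7\delta\,,
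\end{equation}
whatever the value of $\gamma_S$.

\subsection{Error-free photon counting}\label{sec:counting}

Let $n$ now take $K\ge2$ consecutive integer values, and let $P_e$ be the largest probability of reporting a wrong one. The Cram\'er--Rao bound does not apply to this problem. We allow an arbitrary meter of finite duration. It may perform any $n$-independent operations on the probe and on lossless auxiliary systems, including measurements and feedback. Only the loss $\kappa''$ is unavoidable.

Let $\E_K$ be the infimum of the exposures at which $P_e$ can be made arbitrarily small, and let $\E_*=\sup_K\E_K$. We will find $\E_*$ for small
\begin{equation}
  \vartheta=\gamma_X/(2\kappa'')\,.
\end{equation}

\emph{Lower bound.} We follow the overlaps of the meter states, as is done for minimal-absorption measurements \cite{Massar} and in the quantum adversary method \cite{Belovs}. For energy-constrained bounds with two hypotheses, see Refs.\,\cite{Huang,Nadarloo}.

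Let $|\psi_n(t)\rangle$ be the pure state of the meter and the loss bath. As in Ref.\,\cite{Escher}, we may attach the phase $e^{-i\vartheta n}$ to each lost photon, since this acts on the bath alone. The jump operator is then $\sqrt{2\kappa''}e^{-i\vartheta n}\hat b$. All $n$-independent unitaries, including the SPM, preserve the overlaps $G_{nm}=\mean{\psi_n|\psi_m}$. With $d=m-n$, the XPM and the loss give
\begin{align}
  \dot G_{nm}&=\bigl[i\gamma_Xd+2\kappa''(e^{-i\vartheta d}-1)\bigr]
   \mean{\psi_n|\hat b^\dag\hat b|\psi_m}\notag\\
  &=-2\kappa''q_d\,\mean{\psi_n|\hat b^\dag\hat b|\psi_m}\,,\label{Gdot}
\end{align}
where $q_d=1-i\vartheta d-e^{-i\vartheta d}$ is nonzero for $d\ne0$.

The matrix $X_{nm}=\int\mean{\psi_n|\hat b^\dag\hat b|\psi_m}dt$ is positive semidefinite, and $X_{nn}\le\E$. Initially $G_{nm}=1$, so Eq.\,\eqref{Gdot} expresses its off-diagonal elements through the final overlaps:
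\begin{equation}
  2\kappa''X_{nm}=(1-G_{nm})/q_d\,.
\end{equation}
If $\hat P_n$ projects onto the answer $n$, these overlaps obey $|G_{nm}|\le\|\hat P_n\psi_m\|+\|(1-\hat P_n)\psi_n\|\le2\sqrt{P_e}$. The inequality $\sum_{n,m}(-1)^{n+m}X_{nm}\ge0$ now yields
\begin{equation}\label{lower}
  \kappa''\E\ge\sum_{d=1}^{K-1}\Bigl(1-\frac dK\Bigr)
  \Bigl[{\rm Re}\frac{(-1)^{d+1}}{q_d}-\frac{2\sqrt{P_e}}{|q_d|}\Bigr].
\end{equation}
Take $P_e\to0$, then $\vartheta\to0$ using $q_d/\vartheta^2\to d^2/2$, and then $K\to\infty$. Since $\E_*\ge\E_K$ for every $K$,
\begin{equation}\label{liminf}
  \liminf_{\vartheta\to0}\,2\kappa''\E_*\vartheta^2
  \ge4\sum_{d\ge1}\frac{(-1)^{d+1}}{d^2}=\frac{\pi^2}{3}\,.
\end{equation}

\emph{Upper bound.} The meter works in rounds. In each round it loads the probe mode with one half of a two-mode squeezed vacuum with $\bar N$ photons per mode. It waits for a time $T$ with the coupler closed, and then unloads the probe. The SPM is cancelled as in Sec.\,\ref{sec:complete}. The meter then measures the difference $J$ between the idler and probe photon numbers, which is the number of lost photons.

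The distribution of $J$ is geometric and independent of $n$, with the mean $\bar J=\bar N(1-e^{-2\kappa''T})$. The exposure per round is $\bar J/(2\kappa'')$. Given $J$, the probe and the idler are in the pure state
\begin{equation}
  (1-\zeta)^{\frac{J+1}{2}}\sum_{l\ge0}\binom{l+J}{J}^{1/2}\zeta^{l/2}e^{i\gamma_XnTl}\,|l,l+J\rangle\,,
\end{equation}
where $\zeta=e^{-2\kappa''T}\bar N/(\bar N+1)$. The overlaps of these states are $[(1-\zeta)/(1-\zeta e^{i\gamma_XTd})]^{J+1}$. Let $T\to0$ at fixed $\bar J$. The Gram matrix of the states collected in several rounds becomes
\begin{equation}\label{gram}
  G^{(L)}_{nm}=[1-i\theta(m-n)]^{-L}\,,\quad\theta=\frac{\vartheta\bar J}{1+\bar J}\,,
\end{equation}
where $L$ is the sum of $J+1$ over these rounds. Denote its smallest eigenvalue by $\Lambda_L$, so that $\Lambda_0=0$.

After each round the meter attempts an unambiguous discrimination \cite{Chefles}; for sequential versions of it, see Ref.\,\cite{Perez}. If vectors $|\varphi_n\rangle$ have a Gram matrix $G\ge\Lambda\openone$, there is an isometry
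\begin{equation}
  |\varphi_n\rangle\mapsto\sqrt\Lambda\,|n\rangle\oplus|\varphi_n'\rangle\,,
\end{equation}
where the $|n\rangle$ are orthonormal and the $|\varphi_n'\rangle$ have the Gram matrix $G-\Lambda\openone$. In the first subspace, the meter reads $n$ without error and stops. In the second one, it keeps $|\varphi_n'\rangle$ and continues.

Suppose that the unnormalized kept states have the Gram matrix $G^{(L)}-\Lambda_L\openone$. The next round multiplies it elementwise by $G^{(J+1)}$, giving $G^{(L')}-\Lambda_L\openone$ with $L'=L+J+1$. The next attempt can thus succeed with probability $\Lambda_{L'}-\Lambda_L\ge0$, and leaves $G^{(L')}-\Lambda_{L'}\openone$. By induction, for a given sequence of $J$ and every $n$, the meter is still undecided at $L$ with probability $1-\Lambda_L$.

The variable $J+1$ is the waiting time of Bernoulli trials with the success probability $1/(1+\bar J)$. Each integer $L\ge1$ therefore occurs among the partial sums with this probability. The mean number of rounds is $1+\sum_{L\ge1}(1-\Lambda_L)/(1+\bar J)$, and
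\begin{equation}\label{upper}
  2\kappa''\E\le\bar J+\sum_{L\ge1}(1-\Lambda_L)\,.
\end{equation}
In Appendix \ref{app:sum} we show that this sum is bounded uniformly in $K$, and that
\begin{equation}\label{sum}
  \limsup_{\theta\to0}\ \sup_K\ \theta^2\sum_{L\ge1}(1-\Lambda_L)\le\frac{\pi^2}{3}\,.
\end{equation}

To obtain a meter of finite duration, stop after at most $M$ rounds and guess if necessary. This does not increase the exposure, and it gives $P_e\le1-\Lambda_M\to0$ as $M\to\infty$. At finite $T$, use the isometries built from the finite-$T$ Gram matrices. For fixed $K$ and $M$, both $P_e$ and $\E$ converge as $h\to0$ (by Sec.\,\ref{sec:complete}) and then as $T\to0$ (by continuity of the eigenvalues). Hence Eq.\,\eqref{upper} bounds $\E_K$.

Choosing $\bar J=1/\vartheta$, so that $\theta/\vartheta\to1$, and combining Eqs.\,\eqref{liminf}, \eqref{upper}, and \eqref{sum}, we obtain
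\begin{equation}\label{result3}
  \E_*=\frac{2\pi^2}{3}\,\frac{\kappa''}{\gamma_X^2}\,[1+o(1)]\,,\quad\frac{\gamma_X}{\kappa''}\to0\,,
\end{equation}
for any $\gamma_S$. This is Eq.\,\eqref{threshold}.

The constant has a simple meaning. At this exposure, the phase perturbation conjugate to the error \eqref{limit} has the variance $1/[4(\Delta N)_0^2]=\pi^2/3$. This is the variance of the uniformly distributed phase of a Fock state.

\section{Estimates of the sensitivity}\label{sec:estimates}

We take the CaF$_2$ resonator of Refs.\,\cite{Salykina,Balybin23}, with $\Gamma_X=2\Gamma_S=10^{-5}$, $\kappa''\tau=1/30$, and $\eta=0.9$.

The stationary scheme uses $\kappa\tau=1$ and $N_p=10^9$. Equation \eqref{range} then gives $n\le2\times10^{-7}$. By Eq.\,\eqref{xi2}, the omitted SPM term corresponds to more than $6\times10^5$ signal photons. If the numerator of Eq.\,\eqref{old2} is $0.1$, the predicted error lies inside the range \eqref{range} only for $N_p\lesssim2.4\times10^6$, where $\Delta N\gtrsim14$.

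For the sequence \eqref{steps}, take $\lambda=10$, $\kappa'=0.2\kappa''$, $e^{2r}=10^2$, $e^{2R}=10^3$, and a complete ring-down. During the interaction, the gain $s^2$ varies between about 12 and 32\,dB. The numerator of the last fraction in Eq.\,\eqref{result1} is $0.048$, and
\begin{equation}
  (\Delta N)^2\approx5\times10^8/N_p\,.
\end{equation}
We have not evaluated the constants in the $O(h)$ terms, so for this resonator we offer only a consistency check. In the units of that numerator, the leading quartic term produces a kick with the mean square $(15/32)(\Gamma_S\overline{g^4})^2e^{6r}\approx10^{-4}$. With $N_p=10^9$ and $10^3$ periods, the $\hat x^3$ term produces one of about $2\times10^{-3}$ before it is undone within the period. Both are small compared with $0.048$.

Equation \eqref{result2} needs no such check. For $n_m=10$ and any $N_p\ge4\times10^6$, it has $\delta\approx0.014$, so that
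\begin{equation}
  1.6\times10^8<N_p(\Delta N)^2<1.9\times10^8\,.
\end{equation}

For photon counting, $\vartheta=1.5\times10^{-4}$, and Eq.\,\eqref{threshold} gives
\begin{equation}
  N_p^*\approx2.2\times10^9\,.
\end{equation}
At this exposure, rounding the output of a Gaussian meter with the error \eqref{limit} gives a wrong photon number in $7\%$ of the runs. Such a meter needs about $7N_p^*$ to reach $P_e=10^{-6}$.

If the signal mode has the half-bandwidth $\kappa_s$ and holds $N_s$ photons, its losses add at most $2\kappa_sN_sT_{\rm run}$ to an error probability, where $T_{\rm run}$ is the duration of the protocol. In Secs.\,\ref{sec:given} and \ref{sec:counting}, this duration can be arbitrarily short at fixed exposure. We have not considered the injection and extraction of a travelling signal pulse.

These numbers describe the model \eqref{model} and do not amount to an experimental design. The drives must be controlled with a relative accuracy of order $1/N_p$, as in the stationary scheme. The sequence \eqref{steps} needs strong, fast, but bounded squeezing. Approaching the limits \eqref{result2} and \eqref{result3} requires pulses of unbounded strength, which in a real resonator would eventually excite other modes. Attaining Eq.\,\eqref{result3} also assumes ideal loading and a lossless quantum receiver. The lower bounds do not rely on the availability of any of these resources.

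\section{Conclusion}\label{sec:conclusion}

We have analyzed the Kerr QND scheme of Ref.\,\cite{Salykina} beyond the linear approximation. Its stationary tuning cancels the linear part of the SPM, but strongly enhances the higher-order part.

Modulated drives solve this problem. A three-step sequence removes the cubic terms at bounded squeezing, and a six-pulse sequence removes the whole SPM at a vanishing cost in exposure. Homodyne detection then approaches the limit set by the intrinsic loss of the probe mode. The same loss fixes the cost of ideal photon counting: for weak nonlinearity, the exposure $2\pi^2\kappa''/(3\gamma_X^2)$ is asymptotically necessary and sufficient, however wide the range of photon numbers. How closely this threshold can be approached with bounded drives remains open.

\appendix

\section{Derivation of the averaging rule}\label{app:average}

To include the record, we add a pointer mode with $[\hat y,\hat\pi]=i$, initially in the vacuum, and displace $\hat y$ by $w\,dI$. This adds the terms \cite{Wiseman}
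\begin{equation}
  -iw[\hat\pi,\hat c\hat\rho+\hat\rho\hat c^\dag]-\frac{w^2}{2}[\hat\pi,[\hat\pi,\hat\rho]]
\end{equation}
to the master equation, where $\hat c=-i\sqrt{2\eta\kappa'}\,\hat b$ and $w$ is fixed and bounded. The equation keeps the Lindblad form, and the reduced probe dynamics is unchanged. The final $\hat y$ equals $Y$ plus an independent vacuum variable. Equation \eqref{split} is understood to include the pointer and, if present, the idler. In Sec.\,\ref{sec:bounded}, $w\ne0$ only when $\beta=0$, so the new terms belong to $\mathcal G$.

\emph{Approximate solution.} Write $\hat\sigma=O(h^l)$ if $\|\hat A\hat\sigma\hat B\|_1=O(h^l)$ for all fixed polynomials $\hat A,\hat B$, uniformly in time. These seminorms are equivalent to the Schwartz seminorms of the characteristic function of $\hat\sigma$ \cite{Keyl}. The propagator $\Phi(t,t')$ of $\mathcal G$ acts on this function by an invertible linear substitution, followed by multiplication by a bounded Gaussian with a linear phase. It therefore preserves such estimates.

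Let $\mathcal V=\sum_\alpha c_\alpha\mathcal A_\alpha$ and $\mathcal W(t)=\int_0^t\mathcal V\,dt'$. Let $\hat\rho_0$ be the solution for $\mathcal V=0$, put $\hat\rho_{-1}=0$, and define for $l\ge1$
\begin{equation}
  \hat\rho_l(t)=\int_0^t\Phi(t,t')\,\mathcal V(t')\hat\rho_{l-1}(t')\,dt'\,.
\end{equation}
We integrate by parts, using $\partial_{t'}\Phi=-\Phi\mathcal G$ and $d\hat\rho_{l-1}/dt=\mathcal G\hat\rho_{l-1}+\mathcal V\hat\rho_{l-2}$:
\begin{equation}
  \hat\rho_l=\mathcal W\hat\rho_{l-1}
  +\int_0^t\Phi\bigl([\mathcal G,\mathcal W]\hat\rho_{l-1}-\mathcal W\mathcal V\hat\rho_{l-2}\bigr)dt'.
\end{equation}
Conditions \eqref{conditions} and induction give $\hat\rho_l=O(h^{\lceil l/2\rceil})$.

The sum $\hat\sigma_M=\sum_{l=0}^{2M}\hat\rho_l=\hat\rho_0+O(h)$ satisfies Eq.\,\eqref{split} up to the remainder $\mathcal V\hat\rho_{2M}$. The exact evolution contracts the trace norm, so for every fixed $M$,
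\begin{equation}\label{allorders}
  \|\hat\rho-\hat\sigma_M\|_1\le\int\|\mathcal V\hat\rho_{2M}\|_1\,dt=O(h^M)\,.
\end{equation}
This proves the statement about the state.

\emph{Moments of the exact solution.} In the laboratory frame, let $Z^2=\sup_t\mean{(\hat b^\dag\hat b+1)^2}$. It is finite, because the SPM conserves $\hat b^\dag\hat b$ and the rest $\hat H_2$ of the Hamiltonian is at most quadratic. The damping makes each monomial $\hat b^{\dag j}\hat b^l$ decay at the rate $\kappa(j+l)$. Therefore,
\begin{equation}
  \frac{d\mean{\hat H}}{dt}=-4\kappa\mean{\hat H}+\mean{\partial_t\hat H_2}+\mean{\hat H_2'}\,,
\end{equation}
where $\hat H_2'$ is obtained from $\hat H_2$ by multiplying its linear terms by $3\kappa$ and its quadratic terms by $2\kappa$. Jumps of the drives are included in $\partial_t\hat H_2$.

The mean of each monomial of degree at most two is bounded by $Z$. Integration thus gives $|\mean{\hat H}|\le Ch^{-c}Z$, where $C,c$ denote constants that may change from line to line. Now use $\gamma_S\hat b^{\dag2}\hat b^2/2=\hat H_2-\hat H$ and $(\hat b^\dag\hat b+1)^2=\hat b^{\dag2}\hat b^2+3\hat b^\dag\hat b+1$. We find $Z^2\le Ch^{-c}Z$, that is, $Z\le Ch^{-c}$.

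By Jensen's inequality, the fourth moment of $\mean{\hat p}_c$ is at most $\mean{\hat p^4}\le CZ^2$. Minkowski's inequality applied to Eq.\,\eqref{current} then gives $\mean{\hat y^4}\le Ch^{-c}$.

\emph{Convergence of the moments.} Let $\hat A$ be $\hat y$, $\hat y^2$, or $\hat U^\dag\hat b^\dag\hat b\hat U$. Splitting its spectrum at $|A|=A_0$ gives
\begin{multline}
  |\Tr\hat A(\hat\rho-\hat\sigma_M)|\le A_0\|\hat\rho-\hat\sigma_M\|_1\\
  +\frac{\Tr\hat A^2\hat\rho+\|\hat A\hat\sigma_M\hat A\|_1}{A_0}\,.
\end{multline}
The last numerator is $O(h^{-c})$, with $c$ independent of $M$. For $A_0=h^{-c-1}$ and $M\ge c+2$, Eq.\,\eqref{allorders} makes the right-hand side $O(h)$. Finally, $\Tr\hat A(\hat\sigma_M-\hat\rho_0)$ is $O(h)$ times the largest coefficient of $\hat A$, which is a polynomial of degree at most four. This completes the proof.

\section{Derivation of Eq.\,\eqref{sum}}\label{app:sum}

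The matrix \eqref{gram} is a Toeplitz one, so its eigenvalues are not smaller than the minimum of its symbol. For $L\ge4$ and every $K$,
\begin{equation}\label{symbol}
  \Lambda_L\ge\Lambda_L^\infty\equiv\min_\varphi\sum_{d=-\infty}^\infty
  \frac{e^{id(\varphi-L\theta)}}{(1-i\theta d)^L}\,.
\end{equation}
The sum is $2\pi$ times the density of a gamma distribution wrapped on the circle. Hence $0\le\Lambda_L^\infty\le1$.

Put $z=L\theta^2$. The modulus of the $d$-th term is
\begin{equation}\label{dominate}
  (1+zd^2/L)^{-L/2}\le(1+zd^2/4)^{-2}\,.
\end{equation}
It follows that $1-\Lambda_L^\infty\le\min\{1,35/z^2\}$, which bounds the sum in Eq.\,\eqref{upper} uniformly in $K$.

As $\theta\to0$ with $L\theta^2\to z>0$, the $d$-th term tends to $e^{id\varphi-zd^2/2}$. By Eq.\,\eqref{dominate}, the sums converge uniformly in $\varphi$. The limit is a theta function, and Jacobi's product formula shows that its minimum is at $\varphi=\pi$. The terms with $L<4$ contribute at most $3\theta^2$ to Eq.\,\eqref{sum}. For the other terms, dominated convergence gives
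\begin{align}
  \theta^2\sum_{L\ge4}(1-\Lambda_L^\infty)&\to\int_0^\infty2\sum_{d\ge1}(-1)^{d+1}e^{-zd^2/2}\,dz\notag\\
  &=4\sum_{d\ge1}\frac{(-1)^{d+1}}{d^2}=\frac{\pi^2}{3}\,,
\end{align}
which proves Eq.\,\eqref{sum}. In probabilistic terms, $1-\Lambda_L^\infty$ is the separation distance of a random walk on the circle, and our stopping rule is a quantum counterpart of an optimal strong uniform time \cite{Aldous}.

\begin{thebibliography}{99}

\bibitem{Salykina} D. Salykina, S. Balybin, and F. Ya. Khalili, Intracavity squeezing for Kerr QND measurement scheme, arXiv:2409.10222.

\bibitem{BVT} V. B. Braginsky, Yu. I. Vorontsov, and K. S. Thorne, Science {\bf 209}, 547 (1980).

\bibitem{Milburn} G. J. Milburn and D. F. Walls, Phys. Rev. A {\bf 28}, 2065 (1983).

\bibitem{Imoto} N. Imoto, H. A. Haus, and Y. Yamamoto, Phys. Rev. A {\bf 32}, 2287 (1985).

\bibitem{Grangier} P. Grangier, J. A. Levenson, and J.-P. Poizat, Nature {\bf 396}, 537 (1998).

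\bibitem{Balybin22} S. N. Balybin {\it et al.}, Phys. Rev. A {\bf 106}, 013720 (2022).

\bibitem{Balybin23} S. Balybin, D. Salykina, and F. Ya. Khalili, Improving Kerr QND measurement sensitivity via squeezed light, arXiv:2210.00857.

\bibitem{Demkowicz} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Phys. Rev. X {\bf 7}, 041009 (2017).

\bibitem{Gorecki25} W. G\'orecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, PRX Quantum {\bf 6}, 020351 (2025).

\bibitem{Gorecki26} W. G\'orecki, F. Albarelli, S. Felicetti, and R. Di Candia, Criticality enables optimal quantum sensing with noisy detectors, arXiv:2612.51024.

\bibitem{Lingenfelter} A. Lingenfelter, D. Roberts, and A. A. Clerk, Unconditional Fock state generation using arbitrarily weak photonic nonlinearities, arXiv:2103.12041.

\bibitem{Yanagimoto} R. Yanagimoto, T. Onodera, E. Ng, L. G. Wright, P. L. McMahon, and H. Mabuchi, Phys. Rev. Lett. {\bf 124}, 240503 (2020).

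\bibitem{Lloyd} S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. {\bf 82}, 1784 (1999).

\bibitem{Yuan} M. Yuan, A. Seif, A. Lingenfelter, D. I. Schuster, A. A. Clerk, and L. Jiang, Universal control in bosonic systems with weak Kerr nonlinearities, arXiv:2312.15783.

\bibitem{Tiwari} A. Tiwari, D. Burgarth, L. Fan, S. Guha, and C. Arenz, Loss tolerant cross-Kerr enhancement via modulated squeezing, arXiv:2412.02909.

\bibitem{Zhang} Y. Zhang, J. C. Curtis, C. S. Wang, R. J. Schoelkopf, and S. M. Girvin, Drive-induced nonlinearities of cavity modes coupled to a transmon ancilla, arXiv:2106.09112.

\bibitem{Massar} S. Massar, G. Mitchison, and S. Pironio, Phys. Rev. A {\bf 64}, 062303 (2001).

\bibitem{Belovs} A. Belovs and D. Yolcu, One-way ticket to Las Vegas and the quantum adversary, arXiv:2301.02003.

\bibitem{Huang} Z. Huang, L. Lami, V. Singh, and M. M. Wilde, Efficiently computable strategies and limits for bosonic channel discrimination, arXiv:2603.19911.

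\bibitem{Nadarloo} A. Nadarloo and M. Gholami Ahangaran, The tuning budget of light, arXiv:2612.01536.

\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. {\bf 7}, 406 (2011).

\bibitem{Chefles} A. Chefles and S. M. Barnett, Phys. Lett. A {\bf 250}, 223 (1998).

\bibitem{Perez} J. P\'erez-Guijarro, A. Pag\`es-Zamora, and J. R. Fonollosa, Bounds in sequential unambiguous discrimination of multiple pure quantum states, arXiv:2504.21704.

\bibitem{Wiseman} H. M. Wiseman and G. J. Milburn, Phys. Rev. Lett. {\bf 70}, 548 (1993).

\bibitem{Keyl} M. Keyl, J. Kiukas, and R. F. Werner, Rev. Math. Phys. {\bf 28}, 1630001 (2016).

\bibitem{Aldous} D. Aldous and P. Diaconis, Adv. Appl. Math. {\bf 8}, 69 (1987).

\end{thebibliography}

\end{document}
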